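\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{The Gevrey Threshold for Space Propagation\\ in Zakharov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Goursat problem for Zakharov's equations which models a laser
beam entering a plasma, with periodic transverse variables. M\'etivier showed
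that it is well posed for analytic data and unstable in Sobolev spaces near
nonzero constant fields. We prove that the threshold is the Gevrey index $2$.
Up to this index the problem is locally well posed. Beyond it, the $L^2$ norm
of the density inflates near every datum, and there are data with no local
solution. We also show that generic $C^\infty$ data have no classical solution,
however small the domain.
\end{abstract}

\tableofcontents

\section{Introduction}

In the paraxial version of Zakharov's model \cite{Za}, the envelope $E$ of a
laser field and the variation $n$ of the ion density satisfy
\[
i(\epsilon\D_t+\D_z)E+\Delta E=nE,\qquad (\D_t^2-\Delta)n=\Delta|E|^2 .
\]
The beam travels along the $z$ axis and $\Delta$ acts on the two transverse
variables $x$. On the whole space, the Cauchy problem is locally well posed in
Sobolev spaces, by the work of Linares, Ponce and Saut \cite{LPS} and its
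improvements \cite{BL,HKKS}. Colin and M\'etivier \cite{CM} showed that the
periodic Cauchy problem is ill posed.

For a beam which enters the plasma at $z=0$, the substitution
$t\mapsto t-\epsilon z$ leads to the Goursat problem
\begin{equation}\label{Z}
\left\{\begin{aligned}
&i\D_zE+\Delta E=nE, && E_{|z=0}=E_0,\\
&(\D_t^2-\Delta)n=\Delta|E|^2,\quad && n_{|t=0}=\D_tn_{|t=0}=0 .
\end{aligned}\right.
\end{equation}
We take $x$ in $\TT^2=(\RR/2\pi\ZZ)^2$, with the normalized measure. Other
periods are reduced to this one by scaling.

This problem was studied by M\'etivier \cite{Me}. He found that, around a
constant field $\underline E\neq0$, the frequency $k$ is amplified by about
$\exp\sqrt{2k|\underline E|^2zt}$. His main result \cite[Theorem 1.2]{Me}
gives data converging to $\underline E$ in $H^s$ for which $\|n\|_{L^2}$
becomes arbitrarily large at arbitrarily small distances $z$. He also solved
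\eqref{Z} for analytic data. We know of no later result on \eqref{Z}. Three
questions remain: where well-posedness stops, whether the instability is
particular to constant fields, and whether smooth data have solutions at all.

\medbreak
To state the answers, set $|D|=\sqrt{-\Delta}$ and
\[
L=\D_z-i\Delta,\qquad
I_\pm h(t)=\int_0^te^{\pm i(t-t')|D|}h(t')\,dt',\qquad
K=\tfrac i2|D|(I_+-I_-).
\]
The equations \eqref{Z} are $LE=-inE$ and $n=K|E|^2$. A \emph{solution} on a
rectangle $[0,T]\times[0,Z]$ is a pair which satisfies them in the sense of
distributions, with $E$ continuous, $E_{|z=0}=E_0$, and with finite
\emph{size}
\[
\|E\|_{L^\infty}+\|\nabla_xE\|_{L^\infty}+\|n\|_{L^\infty}.
\]
This class contains all classical solutions.

The data are functions on $[0,1]\times\TT^2$. We take them in $H^s$ with
$s\ge2$, in $C^\infty$, or in the Gevrey algebra $G^\sigma_R$, $R>0$, with norm
\[
\|u\|_{G^\sigma_R}=\sum_{\beta\in\mathbb N^3}
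\frac{R^{|\beta|}}{\beta!^{\sigma}}\|\D_{t,x}^\beta u\|_{L^\infty}.
\]
The first result extends M\'etivier's instability to \emph{every datum} and to
\emph{every Gevrey index larger than $2$}. It takes place on rectangles whose
two sides tend to zero.

\begin{theo}\label{thinst}
Let $X$ be $H^s$, $C^\infty$, or $G^\sigma_R$ with $\sigma>2$, and let
$E_0\in X$. There are data $E_0^l\to E_0$ in $X$, positive numbers
$T_l,Z_l\to0$, and solutions $(E^l,n^l)$ on $[0,T_l]\times[0,Z_l]$ with these
data, analytic in $x$, such that
\[
\|n^l(T_l,Z_l)\|_{L^2(\TT^2)}\to\infty .
\]
\end{theo}

The second result says that most data have no solution. Let $G^\sigma_{R,0}$
be the closed subspace of $G^\sigma_R$ of functions vanishing to infinite
order at $t=0$. It describes beams which are switched on smoothly.

\begin{theo}\label{thnon}
The data for which \eqref{Z} has a solution on some rectangle form a meagre
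subset

i) of $C^\infty$, and of $H^s$ for every $s\ge2$;

ii) of $a_*+G^\sigma_{R,0}$, for every $\sigma>2$, $R>0$ and every
$a_*\in G^\sigma_R$ independent of $x$, in particular for $a_*=0$.
\end{theo}

The condition $\sigma>2$ is optimal in both theorems. Given $\sigma$, put
\[
\|u\|_r=\sum_{\xi\in\ZZ^2}e^{r|\xi|^{1/\sigma}}\sup|\hat u(\cdot,\xi)|,
\]
where the supremum is over the variables other than $x$.

\begin{theo}\label{thgev}
Let $1\le\sigma\le2$, $r>0$ and $T\le1$. If $E_0$ is continuous and
\begin{equation}\label{life}
400\,TZ\,\|E_0\|_r^2\le r^2,
\end{equation}
then \eqref{Z} has a solution on $[0,T]\times[0,Z]$ with
$\|E\|_{r/2}\le2\|E_0\|_r$. For these norms, it is a Lipschitz function of
$E_0$ on the ball \eqref{life}. It is the only solution such that
$\|E\|_{r'}<\infty$ for some $r'>0$.
\end{theo}

Every $E_0\in G^\sigma_R$ has $\|E_0\|_r<\infty$ for small $r$. Hence:

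\begin{cor}
Let $\sigma\ge1$ and $R>0$. Every datum in $G^\sigma_R$ has a local solution
if and only if $\sigma\le2$.
\end{cor}

Theorem~\ref{thinst} is proved in Sections 2 and 3. The explicit fundamental
solution of \cite{Me} is not available for a general field. Instead we
oscillate in a Diophantine direction, so that the perturbation sees only the
mean intensity of the beam. Exact solutions are then built from analytic
profiles, a method due to M\'etivier \cite{MeR,Me} and used in Gevrey classes
by Morisse \cite{Mo}.

Theorem~\ref{thnon} is proved in Section 4. It does not follow from
Theorem~\ref{thinst}, because no uniqueness theorem is known for solutions of
finite smoothness. Nonexistence results for nonhyperbolic first order systems
are given in \cite{MeR,LMX,NT}, and for another laser--plasma system by Kondo
and Okamoto \cite{KO}. The arguments of \cite{NT,KO} show that a Sobolev
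solution forces extra Sobolev regularity on its datum. This gives no
obstruction here, where the data may be smooth and the solutions only
Lipschitz. We use conditional stability estimates and Baire's theorem. One of
these estimates is a Carleman inequality in a characteristic corner, a geometry
studied for the wave equation by Ionescu and Klainerman \cite{IK}.

Section 5, which is independent of the others, contains the short proof of
Theorem~\ref{thgev}. It is a fixed point argument in the spirit of Wagschal's
treatment of Goursat problems \cite{Wa}. Section 6 comments on the results and
says what is left open.

\medbreak
A datum is called \emph{polynomial} if it is a trigonometric polynomial in $x$
with coefficients smooth in $t$. Such data are dense in each of our spaces; in
$G^\sigma_R$, use Fej\'er means and dominated convergence. If $(a,b)$ and
$(E,n)=(a+w,b+m)$ are two solutions, then
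\begin{equation}\label{diff}
Lw=-iam-inw,\qquad m=K(\bar aw+a\bar w+|w|^2).
\end{equation}
Since $b$ is real, the quantities
\[
p(t)=\int_{\TT^2}|a(t,z,x)|^2dx,\qquad P(t)=\int_0^tp(t')\,dt'
\]
do not depend on $z$.

\section{The linear instability}

\subsection{Spaces of profiles}

Fix a polynomial datum $E_0$ with $E_0(0,\cdot)\not\equiv0$. By
Theorem~\ref{thgev} and Lemma~\ref{smooth}, it has a smooth solution $(a,b)$,
analytic in $x$, on a square $[0,T_0]^2$. We may assume that $T_0\le1$ and that
$p>0$ on $[0,T_0]$.

The vector $\omega=(1,\sqrt2)/\sqrt3$ satisfies $|\omega\cdot\eta|\ge c/|\eta|$
for $\eta\in\ZZ^2\setminus\{0\}$. Hence there is a smooth function $q$, analytic
in $x$, such that
\begin{equation}\label{cohom}
2\omega\cdot\nabla_xq=-i(|a|^2-p).
\end{equation}
We call \emph{coefficient} any polynomial in $a,b,q$, their derivatives and
their conjugates. Fix $r>0$ such that
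$\sum_\eta e^{2r|\eta|}\sup|\hat\phi(\cdot,\eta)|<\infty$ for every coefficient
$\phi$.

Let $\xi\in\ZZ^2$ tend to infinity at distance at most $1$ from $\RR_+\omega$,
and set
\[
k=|\xi|,\qquad \lambda=\sqrt{k/2}.
\]
Thus $\xi=k\omega+O(1)$. We work on $[0,T]\times[0,Z]\subset[0,T_0]^2$. In
Sections 2 and 3, constants are independent of $k$, $T$ and $Z$.

We look for $w=W(t,z,x,\xi\cdot x)$, where
\[
W(t,z,x,y)=\sum_{j\in\ZZ,\ \eta\in\ZZ^2}W_{j,\eta}(t,z)\,e^{i(jy+\eta\cdot x)} .
\]
For $\kappa\ge0$ let
$K_\kappa f(t)=-\kappa\int_0^t\sin(\kappa(t-t'))f(t')\,dt'$. On profiles,
$\Delta$ and $K$ become the Fourier multipliers
$\tilde\Delta=-|j\xi+\eta|^2$ and $\tilde K=K_{|j\xi+\eta|}$, and $L$ becomes
$\tilde L=\D_z-i\tilde\Delta$. We also use the multiplier $K^0=K_{|j|k}$.

\begin{defi}
Let $\la j\ra=\max(1,|j|)$ and $\ell=1+|j|+|\eta|$. The space $Y_j$ is
$C^0([0,T])$ with the norm
\[
|f|_j=\sup_t\ p(t)^{-1}e^{\la j\ra\lambda(P(T)-P(t))}|f(t)| .
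\]
The space $\EE$ consists of the profiles with continuous $W_{j,\eta}$ and
\[
\|W\|_\EE=\sum_{j,\eta}\ \sup_z\
e^{\lambda(Z-z)+r(2-z/Z)\ell}\,|W_{j,\eta}(\cdot,z)|_j<\infty .
\]
The space $\FF$ is defined in the same way, with an extra factor $\ell^{-1}$ in
the sum. For boundary values, $\|\cdot\|_{\EE_0}$ is the sum above with $z=0$
in place of the supremum.
\end{defi}

For $\RR$-linear operators, $A\sim B$ means that $A-B$ is bounded from $\EE$
to $\FF$, uniformly in $k,T,Z$.

\begin{lem}\label{calc}
i) $\EE\subset\FF\subset L^\infty$. Conjugation and multiplication by a
coefficient are bounded on $\EE$ and on $\FF$. The product is bounded from
$\EE\times\EE$ to $\EE$ and from $\EE\times\FF$ to $\FF$.

ii) $K^0$ has norm $O(\lambda)$ on $\EE$ and on $\FF$. Moreover
$\tilde K\sim K^0$, and $[K^0,\phi]\sim0$ for every coefficient $\phi$.
\end{lem}

\begin{proof}
Both $\la j\ra$ and $\ell$ are subadditive, and $e^{\lambda(Z-z)}\ge1$. In
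addition $e^{s\ell}/\ell\le Ce^{s\ell'}/\ell'$ for $1\le\ell\le\ell'$ and
$s\in[r,2r]$. This gives i).

Since $p$ is bounded below, a Volterra operator with kernel bounded by
$(t-t')^d$, $d=0,1$, has norm $O((\la j\ra\lambda)^{-d-1})$ on $Y_j$. Take
$\kappa=|j|k$ and $\kappa'=|j\xi+\eta|$. The kernels of $K_\kappa$, of
$K_\kappa-K_{\kappa'}$ and of the commutator of $K_\kappa$ with a function
$h(t)$ are bounded respectively by
\[
\kappa,\qquad |\eta|\,(1+\kappa(t-t')),\qquad \kappa(t-t')\sup|h'| .
\]
As $k=2\lambda^2$, their norms are $O(\lambda)$, $O(|\eta|)$ and $O(\sup|h'|)$.
Taking for $h$ the Fourier coefficients of $\phi$ proves ii).
\end{proof}

\subsection{Reduction to the mean intensity}

On profiles, the linear part of \eqref{diff} is
\[
\mathcal LW=\tilde LW+ibW+ia\tilde K(\bar aW+a\overline W).
\]
A normal form removes its dependence on $x$ and $z$.

\begin{prop}\label{nf}
There is an $\RR$-linear operator $J$, acting for each fixed $z$, with norm
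$O(\lambda^{-1})$ on $\EE$, $\FF$ and $\EE_0$, such that for large $k$
\[
(1+J)^{-1}\mathcal L\,(1+J)\sim\tilde L+ipK^0 .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{calc},
$\mathcal LW\sim\tilde LW+i|a|^2K^0W+ia^2K^0\overline W$. Put
\[
JV=q\,\Gamma_1V-\tfrac12a^2\,\Gamma_2\overline V,\qquad
\Gamma_1=\frac{K^0}{jk},\qquad \Gamma_2=\frac{K^0}{j^2k^2+|\eta|^2},
\]
where both multipliers are zero for $j=0$. The norm of $J$ is $O(\lambda/k)$.
For a coefficient $\phi$,
\[
[\tilde L,\phi]=2j\,\xi\cdot\nabla_x\phi+(L\phi)-2i\nabla_x\phi\cdot\nabla_x .
\]
With \eqref{cohom}, this gives $[\tilde L,q]\Gamma_1\sim-i(|a|^2-p)K^0$ and
$[\tilde L,a^2]\Gamma_2\sim0$. Next,
\[
\tilde L\overline V=\overline{\tilde LV}-2i\tilde\Delta\overline V,\qquad
\Gamma_2\tilde\Delta+K^0=-\frac{2j\,\xi\cdot\eta}{j^2k^2+|\eta|^2}K^0\sim0 .
\]
Therefore
\[
(\tilde LJ-J\tilde L)V\sim-i(|a|^2-p)K^0V-ia^2K^0\overline V .
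\]
The terms containing both $J$ and one more factor $K^0$ are uniformly bounded.
Thus
$\mathcal L(1+J)\sim(1+J)\tilde L+ipK^0\sim(1+J)(\tilde L+ipK^0)$.
\end{proof}

\begin{prop}\label{lin}
The solution of $(\tilde L+ipK^0)V=F$, $V_{|z=0}=V_0$, satisfies
\[
\|V\|_\EE\le C\|V_0\|_{\EE_0}+CZ\|F\|_\FF .
\]
\end{prop}

\begin{proof}
We first show that, for $\kappa=|j|k$ and $0\le z\le1$,
\begin{equation}\label{semi}
|e^{-izpK_\kappa}f_0|_j\le Ce^{\lambda z}|f_0|_j .
\end{equation}
This is trivial for $j=0$. Otherwise $-ipK_\kappa=A_++A_-$, where
\begin{equation}\label{Apm}
A_\pm f(t)=\pm\frac\kappa2\,p(t)\int_0^te^{\pm i\kappa(t-t')}f(t')\,dt' .
\end{equation}
Since $P'=p$, these operators have norm at most $\kappa/(2|j|\lambda)=\lambda$
on $Y_j$. The kernels of $A_+A_-$ and $A_-A_+$ are $O(\kappa)$, because
$\int_{t'}^te^{\pm2i\kappa s}p(s)\,ds=O(1/\kappa)$. Hence
$\|A_+A_-\|+\|A_-A_+\|\le C_0\lambda$.

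Let $f(z)=e^{z(A_++A_-)}f_0$ and $\Phi=|A_+f|_j+|A_-f|_j+C_0|f|_j$. These
bounds give $\Phi'\le(\lambda+C_0)\Phi$ and $\Phi(0)\le C\lambda|f_0|_j$. Since
$|\D_zf|_j\le\Phi$, an integration proves \eqref{semi}.

The multiplier $e^{iz\tilde\Delta}$ has modulus one. The proposition now follows
from Duhamel's formula for each $(j,\eta)$ and from the bound
$\int_0^z\ell e^{-r\ell(z-z')/Z}dz'\le Z/r$.
\end{proof}

\subsection{A growing wave packet}

Fix $\psi$ of Gevrey index $5/4$, supported in $[\frac12,2]$, with $\psi(1)=1$.
Given a small $Z$, define $T$ for large $k$ by
\begin{equation}\label{defT}
P(T)=Z+P(k^{-1/4}).
\end{equation}
Define $g$ on $P([0,T_0])$ by
\[
g(P(t))=p(t)^{-1}\psi(k^{1/4}t)\,e^{\lambda(p(0)t-P(t))},
\]
and extend it by zero to $\RR$. Since $p(0)t-P(t)$ vanishes to second order at
$0$, we have $|g^{(d)}|\le Ck^{d/4}$ for $d\le2$, and $g(P(T)-Z)\ge c>0$. Set
\[
G=p(t)\,e^{ikt+\lambda(P(t)-P(T)+z-Z)},\quad f=G\,g(P(t)-z),\quad
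W^a=f\,e^{i(y-k^2z)} .
\]

\begin{lem}\label{packet}
For large $k$,
\[
\|W^a\|_\EE+\|(\tilde L+ipK^0)W^a\|_\EE\le C,\qquad |K_kf(T,Z)|\ge c\lambda .
\]
\end{lem}

\begin{proof}
The norm of $Ge^{iy}$ in $\EE$ is $e^{4r}$. Use \eqref{Apm} with
$\kappa=k=2\lambda^2$. Since $g$ vanishes on $\RR_-$, Taylor's formula gives
\[
A_+f=G\lambda^2\int_0^\infty e^{-\lambda s}g(P-z-s)\,ds
=G\,\big((\lambda g-g')(P-z)+O(1)\big).
\]
Thus $A_+f=\D_zf+O(|G|)$. Moreover $f_{|t=0}=0$ and
$|\D_t(e^{-ikt}f)|\le C\lambda|G|$, so an integration by parts gives
$A_-f=O(|G|)$. Both assertions follow, because $-ipK_k=A_++A_-$ and
$|G(T,Z)|=p(T)$.
\end{proof}

\section{The nonlinear instability}

\subsection{Exact solutions}

We keep the notation of Section 2, with $T$ given by \eqref{defT}, and introduce
\begin{equation}\label{rho}
\rho=\sqrt{2kZP(T)}\ \ge\ \sqrt{2k}\,Z .
\end{equation}

\begin{theo}\label{quant}
There is $c>0$ such that, for each small $Z>0$ and for $k$ large enough
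depending on $Z$, there is a polynomial datum $w_0=h_k(t)e^{i\xi\cdot x}$ with
the following properties.

i) $\sup|h_k|\le e^{-\rho+Ck^{1/4}}$, and for $\sigma\ge2$ and $R>0$,
\[
\|w_0\|_{G^\sigma_R}\le\exp\big(-\rho+C_{\sigma,R}(k^{1/\sigma}+k^{1/3})\big).
\]

ii) The datum $E_0+w_0$ has a solution on $[0,T]\times[0,Z]$, analytic in $x$,
such that
\[
\|E-a\|_{L^\infty}\le\frac{C}{Z\sqrt k},\qquad \|n(T,Z)\|_{L^2}\ge\frac cZ .
\]
\end{theo}

\begin{proof}
Let $\mu>0$ be a small constant and $\delta=\mu/(\lambda Z)$. For large $k$ we
have $\delta\le1$. We prescribe $W_{|z=0}=\delta W^a_{|z=0}$, that is
\[
w_0=\delta\,e^{-\lambda(P(T)+Z)}\,\psi(k^{1/4}t)\,
e^{(\lambda p(0)+ik)t+i\xi\cdot x}.
\]

{\bf a)} We have $\lambda(P(T)+Z)\ge\rho$, and $\lambda t\le Ck^{1/4}$ on the
support of $w_0$. Property i) follows from Leibniz' rule and the bounds
\[
\sum_d\frac{(Ck)^d}{d!^{\sigma}}\le e^{C'k^{1/\sigma}},\qquad
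\sum_d\frac{(Ck^{1/4})^d}{d!^{\sigma-5/4}}\le e^{C'k^{1/3}} .
\]

{\bf b)} The profile equation for \eqref{diff} is
\[
\mathcal LW=-imW-ia\tilde K|W|^2,\qquad
m=\tilde K(\bar aW+a\overline W+|W|^2).
\]
Put $W=(1+J)V$. By Proposition~\ref{nf}, it becomes
\[
(\tilde L+ipK^0)V=\mathcal RV+\mathcal N(V),\qquad \mathcal R\sim0 .
\]
Here $\mathcal N(0)=0$. By Lemma~\ref{calc}, $\mathcal N$ maps the ball of
radius $C\delta$ of $\EE$ to $\FF$ with Lipschitz constant $O(\lambda\delta)$.

Write $V=\delta W^a+V'$. The boundary value of $V'$ is $O(\delta/\lambda)$ in
$\EE_0$. By Proposition~\ref{lin} and Lemma~\ref{packet}, the equation for $V'$
is a fixed point problem for a map which, on the ball $\|V'\|_\EE\le\delta$, has
norm at most $C\theta\delta$ and Lipschitz constant at most $C\theta$, where
\[
\theta=\lambda^{-1}+Z+\mu .
\]
For small $\theta$ it is a contraction. We obtain a solution with
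\begin{equation}\label{close}
\|W-\delta W^a\|_\EE\le C\theta\delta .
\end{equation}
Its restriction to $y=\xi\cdot x$ is analytic in $x$, solves \eqref{diff}, and
is $O(\delta)$ in $L^\infty$.

{\bf c)} By \eqref{close} and Lemma~\ref{calc},
\[
m=2\delta\re(\bar aK^0W^a)+O(\theta\lambda\delta+\lambda\delta^2)
\quad\text{in }L^\infty .
\]
For $\zeta\in\mathbb C$ we have
$\|2\re(\zeta\bar ae^{i\xi\cdot x})\|_{L^2}^2=(2p+o(1))|\zeta|^2$ as
$k\to\infty$, uniformly in $(t,z)$. If $\mu$ and $Z$ are small and $k$ is large,
Lemma~\ref{packet} therefore gives
$\|m(T,Z)\|_{L^2}\ge c\lambda\delta=c\mu/Z$. Fix $\mu$. Since $n=b+m$ and $b$ is
bounded, ii) holds for small $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thinst}}

Approximate $E_0$ in $X$ by a sequence of polynomial data. After adding small
constants, none of them vanishes identically at $t=0$. Apply
Theorem~\ref{quant} to the $l$-th one, with $Z\le1/l$ so small that $c/Z\ge l$
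and that $T\le1/l$ for large $k$. With this $Z$ fixed, \eqref{rho} shows that
$w_0\to0$ as $k\to\infty$ in every $G^\sigma_R$ with $\sigma>2$, hence in $X$.
It remains to choose $k$ so that $w_0$ is at distance at most $1/l$ from $0$.
\qed

\section{Nonexistence of solutions}

In this section $\Lambda=|D|^{1/2}$. We fix a smooth function
$\chi:\RR\to[0,1]$, equal to $1$ on $]-\infty,\frac12]$ and to $0$ on
$[1,\infty[$.

\subsection{The category argument}

Let $\mathcal S_M$ be the set of data having a solution of size at most $M$ on
$[0,1/M]^2$. A datum which has a local solution belongs to $\mathcal S_M$ for
some integer $M\ge1$.

\begin{lem}
$\mathcal S_M$ is closed under uniform convergence.
\end{lem}

\begin{proof}
For solutions of size at most $M$, $E$ is bounded in $H^1(\TT^2)$, while $\D_zE$
and $\D_tn$ are bounded in $H^{-1}(\TT^2)$. The difference $d=E(t)-E(t')$
satisfies
\[
\D_z\|d\|_{L^2}^2\le2\|n(t)-n(t')\|_{H^{-1}}\|E(t')\bar d\|_{H^1}\le C|t-t'| .
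\]
If the data converge uniformly, the fields $E$ are thus equicontinuous in
$(t,z)$ with values in $L^2$. They are also uniformly Lipschitz in $x$, so a
subsequence converges uniformly. Then $n=K|E|^2$ converges weakly-$*$ in
$L^\infty$, and the limit is a solution of size at most $M$.
\end{proof}

To prove Theorem~\ref{thnon}, it is enough to show that $\mathcal S_M$ has empty
interior in each space. We do so by perturbing a dense set of data.

\subsection{Perturbations of fields independent of $x$}

Let $a=a(t)$ be smooth; it is allowed to vanish. Then $(a,0)$ is a solution and
$p=|a|^2$. Given another solution $(a+w,n)$, set
\[
\nu_\pm=\Lambda I_\pm(\bar aw+a\bar w+|w|^2),\qquad U=(w,\nu_+,\nu_-).
\]
Then $\nu_-=\overline{\nu_+}$, $n=\frac i2\Lambda(\nu_+-\nu_-)$, and
\eqref{diff} reads
\begin{equation}\label{S}
\left\{\begin{aligned}
&Lw=\tfrac12a\Lambda(\nu_+-\nu_-)+f,\\
&(\D_t\mp i|D|)\nu_\pm=\Lambda(\bar aw+a\bar w)+g_\pm,
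\end{aligned}\right.
\end{equation}
with $f=-inw$ and $g_\pm=\Lambda|w|^2$. We first treat \eqref{S} as a linear
system with source $F=(f,g_+,g_-)$.

\begin{prop}\label{carl}
There are $C$ and $T_1>0$, depending only on a bound for $\|a\|_{C^1}$, with the
following property. Let $T\le T_1$ and let
$U,F\in L^2([0,T]\times\RR_+\times\TT^2)$ satisfy \eqref{S}. Assume that
$\nu_-=\overline{\nu_+}$, that $w=0$ at $z=0$, and that $\nu_\pm=0$ at $t=0$ and
at $t=T$. Then for $\lambda\ge1/T$,
\[
\|e^{-\lambda(z+P(t))}U\|_{L^2}\le CT\,\|e^{-\lambda(z+P(t))}F\|_{L^2}.
\]
\end{prop}

\begin{proof}
{\bf a)} Take the Fourier coefficient at $\xi$, with $k=|\xi|$, and the Laplace
transform in $z$ at a point $s$ with $\re s=\lambda$. Let $u,v,f_1,f_2$ be the
transforms of $w,\bar w,f,\bar f$, and keep the names $\nu_\pm,g_\pm$. Then
\[
(s+ik^2)u=\tfrac12a\sqrt k(\nu_+-\nu_-)+f_1,\quad
(s-ik^2)v=-\tfrac12\bar a\sqrt k(\nu_+-\nu_-)+f_2 .
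\]
Eliminating $u$ and $v$, we find
\[
(\D_t\mp ik)\nu_\pm=\tfrac12k\zeta p\,(\nu_+-\nu_-)+h+g_\pm,
\]
where
\[
\zeta=\frac1{s+ik^2}-\frac1{s-ik^2},\qquad
h=\sqrt k\Big(\frac{\bar af_1}{s+ik^2}+\frac{af_2}{s-ik^2}\Big).
\]
Let $\beta_\pm=\sqrt k/|s\pm ik^2|$ and $\beta=\max\beta_\pm$. Since $k=0$ or
$k\ge1$, we have $\min\beta_\pm\le1$. Also
\[
k\re\zeta=\lambda(\beta_+^2-\beta_-^2),\quad k|\zeta|^2\le4\beta^2,\quad
|h|\le\beta\sqrt p\,(|f_1|+|f_2|).
\]
Put $q=i\zeta p/4$, which is $O(1/\lambda)$ in $C^1$, and
$y_\pm=\nu_\pm+q\nu_\mp$. For large $\lambda$, $|y|$ and $|\nu|$ are comparable.
This change of unknowns cancels the main coupling terms:
\begin{equation}\label{ode}
(\D_t\mp ik)y_\pm=\pm\tfrac12k\zeta p\,y_\pm+(1+q)h
+O\big((\beta^2p+1)|y|+|g|\big).
\end{equation}

{\bf b)} Multiply the unknowns and the sources by $e^{-\lambda P}$, without
changing their names, and let $\Phi=|f_1|+|f_2|+|g|$. Then
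\[
\tfrac12\D_t|y_\pm|^2=d_\pm p|y_\pm|^2+O(\mathcal E),\qquad
d_\pm=\pm\tfrac12k\re\zeta-\lambda,
\]
with $\mathcal E=(\beta^2p+1)|y|^2+(\beta\sqrt p+1)\Phi|y|$. The numbers $d_\pm$
do not depend on $t$. Integrate from $t=0$ if $d_\pm\le0$, and from $t=T$
otherwise. This gives
\[
\sup|y_\pm|^2+|d_\pm|\int_0^Tp|y_\pm|^2dt\le C\int_0^T\mathcal E\,dt .
\]
Let $\Sigma=T\sup|y|^2+\beta^2\int_0^Tp|y|^2dt$. If $\beta\le2$, then
$\Sigma\le CT\sup|y|^2$. If $\beta\ge2$, then
$|d_\pm|\ge\lambda\beta^2/8\ge\beta^2/(8T)$. In both cases
\[
\Sigma\le CT\int_0^T\mathcal E\,dt
\le CT\big(\Sigma+\Sigma^{1/2}\|\Phi\|_{L^2}\big).
\]
Hence $\Sigma\le CT^2\|\Phi\|_{L^2}^2$ for small $T$. Finally
$|u|\le C\beta\sqrt p\,|y|+T\Phi$, and Plancherel's theorem concludes the proof.
\end{proof}

Let $\vartheta(t)=e^{-1/t}$. This function has Gevrey index $2$, so it belongs
to $G^\sigma_{R,0}$ for all $\sigma>2$ and $R>0$.

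\begin{prop}\label{flat}
Let $T$ be small, depending only on $M$ and on a bound for $\|a\|_{C^1}$. Assume
that $r=\min(T/2,P(T/2))>0$, and let $0<\eta<r/16$. For large integers $k$, the
datum $a+w_0$, where
\[
w_0=\alpha\,\vartheta(t)a(t)\,e^{ik(t+x_1)},\qquad \alpha=e^{-\eta\sqrt k},
\]
has no solution of size at most $M$ on $[0,T]^2$.
\end{prop}

\begin{proof}
Suppose that there is one. Write $\|\cdot\|$ for the norm of $L^2(\TT^2)$. At
each $(t,z)$ we have $\|U\|\le C_M$ and $\|F\|\le C_M\|w\|$.

{\bf a)} Apply Proposition~\ref{carl} to
\[
\tilde U=\chi(t/T)\chi(z/T)\,(w-e^{iz\Delta}w_0,\ \nu_+,\ \nu_-).
\]
Put $\delta=k\alpha$. The source is bounded by $C_M\|\tilde U\|+C\delta$, apart
from bounded terms supported in $\{z+P\ge r\}$, which come from the cutoffs. For
small $T$ the first term is absorbed, and
\[
\|e^{-\lambda(z+P)}\tilde U\|_{L^2}\le C(\delta+e^{-\lambda r}).
\]
Choose $t_1<T/2$ with $P(t_1)=r/8$, and let $Q=[0,t_1]\times[0,r/8]$. Taking
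$e^{-\lambda r}=\delta$, we get $\|U\|_{L^2(Q\times\TT^2)}\le C\delta^{3/4}$.

Let $\xi=(k,0)$. We have $\|n\|_{H^{-1/2}}\le C\|U\|$ and, by interpolation,
$\|we^{\pm i\xi\cdot x}\|_{H^{1/2}}\le Ck^{1/2}\|w\|^{1/2}$. Also
$|\hat g_\pm(\xi)|\le k^{1/2}\|w\|^2$. Therefore
\begin{equation}\label{quad}
\int_Q\big(|\hat f(\xi)|+|\hat f(-\xi)|+|\hat g_\pm(\xi)|\big)
\le Ck^{1/2}\int_Q\|U\|^{3/2}\le Ck^{1/2}\delta^{9/8}.
\end{equation}

{\bf b)} Now take $\lambda=\sqrt k$ and $s=\lambda-ik^2$. Then $\beta=1$ and
$k\zeta=\lambda+O(1/k)$. Repeat the computation leading to \eqref{ode} for
$\chi(8z/r)U$ on $[0,t_1]$. The boundary value adds the term
$\alpha\vartheta ae^{ikt}$ to $f_1$, and nothing to $f_2$. By \eqref{quad}, all
the other sources are bounded in $L^1(0,t_1)$ by a constant times
\[
e_k=k^{1/2}\delta^{9/8}+e^{-\lambda r/16}.
\]
The functions $Y_\pm=e^{-ikt-\lambda P/2}y_\pm$ vanish at $t=0$. Both $Y_+'$ and
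$Y_-'+(2ik+\lambda p)Y_-$ have the form
\[
(1+q)\,\alpha\vartheta p\,e^{-\lambda P/2}+O(|Y|)+O_{L^1}(e_k),
\]
where the constant in $O(|Y|)$ depends only on $\|a\|_{C^1}$. Let
$\Theta=\int_0^{t_1}\vartheta pe^{-\lambda P/2}dt$. Gronwall's lemma gives
$\sup|Y|\le C_1\alpha\Theta+Ce_k$, with $C_1$ depending only on $\|a\|_{C^1}$.
Integrating the equation for $Y_+$, we deduce for small $T$ that
\[
|Y_+(t_1)|\ge\tfrac12\alpha\Theta-Ce_k .
\]
On the other hand $y$ is bounded, so $|Y_+(t_1)|\le Ce^{-\lambda r/16}$. Hence
$\alpha\Theta\le Ce_k$.

For every $\eta'>0$, the integral of $\vartheta p$ over $\{P\le\eta'\}$ is
positive. Thus $\Theta\ge e^{-o(\lambda)}$, and we have proved that
\[
e^{-(\eta+o(1))\lambda}\le e^{-(9\eta/8-o(1))\lambda}+Ce^{-\lambda r/16}.
\]
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thnon} ii)]
Suppose that $\mathcal S_M$ contains a nonempty open subset $\mathcal O$ of
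$a_*+G^\sigma_{R,0}$. An element $u$ of $G^\sigma_{R,0}$, extended by zero for
$t<0$, is the limit of its translates $u(t-t_0,x)$ as $t_0\to0^+$, by dominated
convergence. So $\mathcal O$ contains a datum equal to $a_*$ for $t\le t_0$, for
some $t_0>0$.

Fix $T\le\min(t_0,1/M)$ as in Proposition~\ref{flat}, for the bound
$\|a_*\|_{C^1}+1$. Adding a suitable small multiple $c\vartheta$, we get
$E_0\in\mathcal O$ which equals $a=a_*+c\vartheta$ for $t\le T$, with
$P(T/2)>0$. The perturbation $w_0$ of Proposition~\ref{flat} lies in
$G^\sigma_{R,0}$, and its norm is at most $C\exp(-\eta\sqrt k+Ck^{1/\sigma})$.
Thus $E_0+w_0\in\mathcal O$ for large $k$, which contradicts that proposition.
\end{proof}

\subsection{Perturbations of general fields}

Let $(a,b)$ be a smooth solution on $[0,T_0]^2$, with datum $E_0$, such that
$a_0=E_0(0,\cdot)$ has \emph{finitely many zeros}. Let $(a+w,n)$ be a solution
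of size at most $M$ on this square, with datum $E_0+w_0$. Constants now depend
only on $(a,b)$, $T_0$ and $M$. We write $\|\cdot\|_{(\eps)}$ for the norm of
$L^2([0,\eps]\times\TT^2)$, at fixed $z$.

We first remove $\bar w$ from the equation. Let
\[
J=\tfrac12(1-\Delta)^{-1}aKa,\qquad u=w+J\bar w,\qquad
\nu_\pm=\Lambda I_\pm(\bar au).
\]

\begin{lem}\label{red}
For small $\eps$ we have $\|u-w\|_{(\eps)}\le C\eps\|w\|_{(\eps)}$, and
\[
Lu=\tfrac12a\Lambda(\nu_+-\nu_-)+f,\qquad \|f\|_{(\eps)}\le C\|u\|_{(\eps)} .
\]
\end{lem}

\begin{proof}
The operator $K$ commutes with $\Delta$ and maps $L^2(0,\eps;H^{d+1})$ to
$L^2(0,\eps;H^d)$ with norm at most $\eps$. So $J$ has order $-1$ in $x$, with
norm $O(\eps)$, and $[L,J]$ has order $0$. Write $\equiv$ for equality up to
terms of norm $O(\|w\|_{(\eps)})$. Since $n$, $w$ and $\nabla_xw$ are bounded,
\eqref{diff} gives
\[
Lw\equiv-iaK(\bar aw)-iaK(a\bar w).
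\]
In particular $J\overline{Lw}\equiv0$. Hence
\[
L(J\bar w)=[L,J]\bar w+J\overline{Lw}-2iJ\Delta\bar w\equiv iaK(a\bar w).
\]
Thus $Lu\equiv-iaK(\bar aw)\equiv-iaK(\bar au)=\frac12a\Lambda(\nu_+-\nu_-)$.
\end{proof}

Let $U=(u,\nu_+,\nu_-)$ and $N(\eps)=\|U\|_{L^2([0,\eps]^2\times\TT^2)}$. This
quantity is bounded by a constant. For $A\ge1$ put
\[
\gamma=A/\eps,\qquad \tilde U=\chi(t/\eps)\,e^{-\gamma t}U,
\]
extended by zero to all $t\in\RR$. Let $\Pi$ be the Fourier multiplier in
$(t,x)$ with symbol
\[
\pi(\tau,\xi)=\chi\Big(\frac{|\tau-|\xi||}{|\xi|^{1/2}}\Big)
\Big(1-\chi\Big(\frac{|\xi|}{2\gamma^2}\Big)\Big).
\]
It selects the frequencies which are strongly amplified. Below, $\|\cdot\|$ is
the norm of $L^2(\RR\times\TT^2)$.

\begin{prop}\label{two}
There are $c,C>0$ and $\kappa\in\,]0,\frac12[$ such that, for every $A\ge1$ and
for $\eps$ small enough depending on $A$,
\begin{align}
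N(\kappa\eps)^2&\le Ce^{A}\eps\|w_0\|_{(\eps)}^2+Ce^{-cA}N(\eps)^2,\label{two1}\\
\eps\|\Pi\tilde u_{|z=0}\|^2&\le Ce^{-cA}N(\eps)^2.\label{two2}
\end{align}
\end{prop}

\begin{proof}
{\bf a)} \emph{Splitting.} Only the values of $a$ for $t,z\in[0,\eps]$ matter.
We may therefore assume, once and for all, that $a$ is smooth for $t\in\RR$ and
small $z$, equal to $a_0$ for large $|t|$, and as close to $a_0$ in $L^\infty$
as we wish.

Let $\eps\le e^{-A/2}$ and $H(z)=\eps^{-1}e^{-A/2}\|U(z)\|_{(\eps)}$. Then
\begin{equation}\label{H}
\|\tilde U\|\le H,\qquad
\gamma^{-1}\int_0^\eps H^2dz\le\eps^{-1}e^{-A}N(\eps)^2 .
\end{equation}
By Lemma~\ref{red}, $\tilde U$ solves a system
\begin{equation}\label{S2}
Lu=\tfrac12a\Lambda(\nu_+-\nu_-)+f,\qquad
(\D_t+\gamma\mp i|D|)\nu_\pm=\Lambda(\bar au)+g_\pm,
\end{equation}
with $\|f\|+\|g_\pm\|\le CH$.

The symbol $\pi$ is supported in $\{|\xi|\ge\gamma^2\}$ and satisfies
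$|\nabla\pi|\le C|\xi|^{-1/2}$. By the mean value theorem, Peetre's inequality
and Young's inequality on the Fourier side, $[\Pi,a]\Lambda$ and
$\Lambda[\Pi,\bar a]$ have norm $O(1)$ on $L^2$, and $[\Pi,\bar a]$ has norm
$O(1/\gamma)$. Hence
\[
U^\sharp=\Pi\tilde U\qquad\text{and}\qquad U^\flat=(1-\Pi)\tilde U
\]
also solve \eqref{S2} with sources $O(H)$. Taking scalar products with $u$ and
$\nu_\pm$ shows that each of them satisfies
\begin{equation}\label{en}
\D_z\|u\|^2=\gamma\|\nu_+\|^2-\gamma\|\nu_-\|^2+O(H\|U\|).
\end{equation}

{\bf b)} \emph{The forward estimate.} On the support of $1-\pi$ we have
$|\gamma+i(\tau-|\xi|)|\ge\frac12|\xi|^{1/2}$. So
$\|\nu^\flat_+\|\le C\|u^\flat\|+CH/\gamma$, and \eqref{en} gives
\[
\D_z\|u^\flat\|^2+\tfrac12\gamma\|U^\flat\|^2\le C\gamma\|u^\flat\|^2+CH^2/\gamma .
\]
By Gronwall's lemma and \eqref{H}, for $\kappa\le1$,
\begin{equation}\label{fw}
\gamma\int_0^{\kappa\eps}\|U^\flat\|^2dz\le
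Ce^{C\kappa A}\big(\|w_0\|_{(\eps)}^2+\eps^{-1}e^{-A}N(\eps)^2\big).
\end{equation}

{\bf c)} \emph{Control of $u^\sharp$ by $\nu_+^\sharp$.} On the support of $\pi$
we have $|\tau+|\xi||\ge|\xi|\ge\gamma^2$ and
$|\gamma+i(\tau-|\xi|)|\le2|\xi|^{1/2}$. Apply $\Pi$ to the equations for
$\tilde\nu_\pm$, and use
$\bar au^\sharp=\Pi(\bar a\tilde u)-[\Pi,\bar a]\tilde u$. This yields
\begin{equation}\label{ell}
\|\nu_-^\sharp\|\le CH/\gamma,\qquad
\|au^\sharp\|\le2\|\nu_+^\sharp\|+CH/\gamma .
\end{equation}

The zeros of $a_0$ are handled by the classical virial (Morawetz) identity.
Choose a smooth real function $\varphi$ on $\TT^2$, equal to
$\frac12|x-x_*|^2$ near each zero $x_*$. Then
$\nabla^2\varphi\ge(1-C|a_0|^2)\,\mathrm{Id}$. Let
$v=(1-\Delta)^{-1/2}u^\sharp$. The support of $\pi$ and the equation for
$\tilde u$ give
\[
\|v\|\le\gamma^{-2}\|u^\sharp\|,\qquad \|Lv\|\le CH/\gamma .
\]
The quantity $\mathcal M=\im\iint\bar v\,\nabla\varphi\cdot\nabla v\,dx\,dt$
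satisfies $|\mathcal M|\le C\gamma^{-2}\|u^\sharp\|^2$ and
\[
\D_z\mathcal M=\iint\Big(2\nabla^2\varphi(\nabla v,\nabla\bar v)
-\tfrac12(\Delta^2\varphi)|v|^2\Big)dx\,dt+O(\|Lv\|\,\|u^\sharp\|).
\]
We have $\|\nabla v\|^2=\|u^\sharp\|^2-\|v\|^2$. Commuting $a_0$ with
$\nabla(1-\Delta)^{-1/2}$ gives $\|a_0\nabla v\|\le\|a_0u^\sharp\|+C\|v\|$.
Since $a-a_0$ is small and $\gamma$ is large, \eqref{ell} implies
\begin{equation}\label{mor}
\D_z\mathcal M\ge\|u^\sharp\|^2-C_1\|\nu_+^\sharp\|^2-CH^2/\gamma^2 .
\end{equation}

{\bf d)} \emph{The backward estimate.} Let
$\mathcal Q=\|u^\sharp\|^2+\gamma\mathcal M/(2C_1)$. For large $\gamma$ it lies
between $\frac12\|u^\sharp\|^2$ and $2\|u^\sharp\|^2$. By \eqref{en},
\eqref{ell} and \eqref{mor}, there is $c_1\in\,]0,1[$ such that
\[
\D_z\mathcal Q\ge c_1\gamma\|U^\sharp\|^2-CH^2/\gamma .
\]
Multiply by $\chi(z/\eps)e^{-c_1\gamma z/4}$ and integrate by parts on
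$[0,\eps]$. The derivative of the exponential uses at most half of the positive
term, and the derivative of the cutoff is supported in $\{z\ge\eps/2\}$. With
\eqref{H}, we get
\begin{equation}\label{bw}
\|u^\sharp_{|z=0}\|^2+\gamma\int_0^{\eps/2}e^{-c_1\gamma z/4}\|U^\sharp\|^2dz
\le C\eps^{-1}e^{-c_1A/8}N(\eps)^2 .
\end{equation}
This proves \eqref{two2}. For $t\le\kappa\eps\le\eps/2$ we have
$U=e^{\gamma t}(U^\flat+U^\sharp)$. So \eqref{fw} and \eqref{bw} give
\[
N(\kappa\eps)^2\le Ce^{C\kappa A}
\big(\eps\|w_0\|_{(\eps)}^2+e^{-c_1A/8}N(\eps)^2\big).
\]
Choosing $\kappa$ with $C\kappa\le c_1/16$ proves \eqref{two1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thnon} i)]
Suppose that $\mathcal S_M$ has an interior point $E_0$. We may take it
polynomial. By Sard's theorem, after subtracting a small constant, $0$ is a
regular value of $E_0(0,\cdot):\TT^2\to\mathbb C$. This function then has
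finitely many zeros. Let $(a,b)$ be the smooth solution with datum $E_0$, on a
square of side $T_0\le1/M$. There is an integer $d$ such that
$E_0+w_0\in\mathcal S_M$ whenever $w_0$ is smooth and small in $C^d$.

Let $S=3d+3$. Fix $A$ such that $Ce^{-cA}\le\kappa^{2S}$ in \eqref{two1}, then a
small $\eps_0$, and set $\eps_l=\kappa^l\eps_0$. For large $j$ let
\[
\eps=\eps_j,\qquad k=\lceil\eps^{-3}\rceil,\qquad \alpha=\eps^{S-2},\qquad
w_0=\alpha e^{ik(t+x_1)} .
\]
The norm of $w_0$ in $C^d$ is $O(\eps)$, so $E_0+w_0$ has a solution of size at
most $M$. For this solution, \eqref{two1} gives
\[
N(\eps_{l+1})^2\le Ce^A\alpha^2\eps_l^2+\kappa^{2S}N(\eps_l)^2,\qquad l\ge0 .
\]
By iteration, with $C_2$ independent of $j$,
\[
N(\eps)^2\le C_2(\alpha^2\eps^2+\eps^{2S})\le2C_2\alpha^2\eps^2 .
\]

Now use \eqref{two2} with a second parameter $A'$, and let $j\to\infty$. Since
$k\eps^2\to\infty$, Plancherel's theorem shows that $\Pi$ retains a proportion
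$1-o(1)$ of the norm of $1_{\{t>0\}}\chi(t/\eps)e^{-A't/\eps}w_0$. By
Lemma~\ref{red}, $u_{|z=0}$ differs from $w_0$ by a relative error $O(\eps)$.
Hence
\[
\eps\|\Pi\tilde u_{|z=0}\|^2=(1+o(1))\,\alpha^2\eps^2\int_0^1\chi(t)^2e^{-2A't}dt .
\]
We conclude that $1/A'\le C_3e^{-cA'}$ for all $A'\ge1$, with $C_3$ independent
of $A'$. This is impossible.
\end{proof}

\section{Gevrey solutions of the Goursat problem}

\begin{proof}[Proof of Theorem~\ref{thgev}]
Let $\theta=1/\sigma\in[\frac12,1]$, and on $[0,T]\times[0,Z]$ put
\[
\varrho(t,z)=r\Big(1-\frac t{4T}-\frac z{4Z}\Big),\qquad
u_\xi=\sup_{t,z}e^{\varrho|\xi|^\theta}|\hat u(t,z,\xi)|,\qquad
[u]=\sum_\xi u_\xi .
\]
Since $|\xi|^\theta$ is subadditive, the continuous functions with $[u]<\infty$
form a Banach algebra, and $\|u\|_{r/2}\le[u]\le\|u\|_r$. The problem is
\[
E=e^{iz\Delta}E_0+\mathcal B(|E|^2,E),\qquad
\mathcal B(h,u)=-i\int_0^ze^{i(z-z')\Delta}(u\,Kh)\,dz' .
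\]
The mean value of $Kh$ is zero. For $\eta\ne0$, integration in $t$ gives
\[
|\widehat{Kh}(t,z,\eta)|\le\frac{4T}r\,|\eta|^{1-\theta}h_\eta\,
e^{-\varrho(t,z)|\eta|^\theta}.
\]
Integration in $z$ gains the same power of $|\eta|$ a second time:
\[
\int_0^ze^{-\varrho(t,z')(|\eta|^\theta+|\xi|^\theta)}dz'
\le\frac{4Z}{r|\eta|^\theta}\,e^{-\varrho(t,z)|\xi+\eta|^\theta}.
\]
As $|\eta|^{1-2\theta}\le1$, it follows that
\begin{equation}\label{bil}
[\mathcal B(h,u)]\le16\,TZr^{-2}[h]\,[u].
\end{equation}
Let $\|E_0\|_r\le B$, with $400\,TZB^2\le r^2$. On the ball $[E]\le2B$, the map
$E\mapsto\mathcal B(|E|^2,E)$ vanishes at $0$ and has Lipschitz constant at most
$192\,TZB^2/r^2<\frac12$. The contraction principle gives the existence, the
bound and the Lipschitz dependence.

Consider two solutions with the same datum and finite norms $\|\cdot\|_{r'}$. By
\eqref{bil} with $r'$ in place of $r$, they coincide on $[0,T]\times[0,Z']$,
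where $Z'>0$ depends only on $r'$ and on their norms. Repeating the argument
from $z=Z'$ proves uniqueness in finitely many steps.
\end{proof}

\begin{lem}\label{smooth}
If $E_0$ is polynomial, the solution given by Theorem~\ref{thgev} with
$\sigma=1$ is smooth. All derivatives of $E$ and $n$ have finite norm
$\|\cdot\|_{r'}$ for $r'<r/2$.
\end{lem}

\begin{proof}
Let $\mathcal A_{r'}$ be the algebra of functions on $\TT^2$ with
$\sum e^{r'|\xi|}|\hat u(\xi)|<\infty$. Suppose that $E$ is $C^l$ in $t$ with
values in $C^0([0,Z];\mathcal A_{r'})$ for all $r'<r/2$; this holds for $l=0$.
Then $n=K|E|^2$ is $C^{l+1}$ in the same sense. The field $E$ solves a linear
Volterra equation in $z$, with potential $n$ and parameter $t$, so it is
$C^{l+1}$ too. The derivatives in $z$ are given by the equations. An arbitrarily
small decrease of $r'$ allows one to exchange the sum and the supremum.
\end{proof}

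\section{Remarks and comments}

\subsection{The amplification rate and the length of propagation}

The exponent \eqref{rho} is
\[
\rho^2=2kZ\int_0^T\|E_0(t)\|_{L^2(\TT^2)}^2\,dt .
\]
For fields independent of $x$, this is the rate indicated by the linear analysis
sketched in \cite[Section 6.1]{Me}. Theorem~\ref{quant} obtains it for the
nonlinear problem, and for polynomial data with any transverse profile.

For $\sigma=2$, the condition \eqref{life} is optimal up to its constant: $400$
cannot be replaced by a number $c_0<2$. Indeed, take $E_0=1$, $Z$ small, $T'>Z$
and $r$ with $c_0T'Z<r^2<2Z^2$. The perturbations of Theorem~\ref{quant} satisfy
$\|w_0\|_r\to0$, and the corresponding fields converge uniformly to $1$. If
Theorem~\ref{thgev} held with $c_0$, uniqueness would show that they are bounded
for $\|\cdot\|_{r/2}$. Then $n$ would tend to zero, contrary to
Theorem~\ref{quant}.

\subsection{What remains open}

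Theorems~\ref{thinst} and \ref{thnon} i) place no restriction on the data. In
Theorem~\ref{thnon} ii), the Taylor series of the datum at $t=0$ is independent
of $x$. This includes all beams which are switched on smoothly, and it is enough
to locate the threshold. We have not proved that nonexistence is generic in the
whole of $G^\sigma_R$. Our proof of Proposition~\ref{carl} uses that the
background is independent of $x$ and $z$, and its substitute,
Proposition~\ref{two}, does not reach perturbations as small as
$e^{-k^{1/\sigma}}$. Theorem~\ref{thnon} also says nothing about weak solutions
with unbounded $n$ or $\nabla_xE$.

\end{document}
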